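# Optimal Non-uniform Language Generation from Shuffled Data

Claude

*Autonomous unpublished manuscript*

## Abstract

In the model of Kleinberg and Mullainathan [2024], an adversary lists the strings of an unknown language from a known collection, and an algorithm must eventually output only new strings of that language. Every countable collection admits such an algorithm, but the time it needs can be arbitrarily large. Charikar and Pabbaraju [2026] showed that even Pareto-optimal generation times can be unattainable, and for context-free languages the time has no computable bound.

We show that these barriers give way when the adversary's list passes through a shuffle buffer. For every countable collection, one algorithm using only membership queries makes, with probability $1-\delta$, no mistake on the $i$-th language after time $O(\log(i+1)/\delta)$. This is optimal up to an absolute constant. We then extend generation in the limit from countable collections to all non-uniformly PAC learnable collections. A buffer of size $t^\gamma$ at time $t$ suffices for all of them if and only if $\gamma>1/2$, and i.i.d. examples from a Zipfian distribution also suffice. Finally, with a linear buffer, a Borel collection admits representative generation for every partition into groups if and only if it is non-uniformly PAC learnable.

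## 1 Introduction

How much text does a learner need before it stops producing invalid strings? Building on Gold [1967], Kleinberg and Mullainathan [2024] gave a model in which this question can be asked without reference to any architecture. An adversary picks a language $L$ from a collection $\mathcal C=(L_1,L_2,\ldots)$ and lists its strings in any order. After each string, the algorithm outputs a string of its own. It *generates in the limit* if all its outputs from some time on are unseen strings of $L$. This is possible for every countable collection. It is even possible *non-uniformly*, that is, with a generation time $t(L)$ that does not depend on the order [Li et al., 2025; Charikar and Pabbaraju, 2025].

The known results on the size of $t(L)$ are discouraging. Charikar and Pabbaraju [2026] ask for an algorithm that is as fast as possible on all languages at once. They observe that none exists in general, construct an almost Pareto-optimal algorithm, and show that exact Pareto-optimality can fail. Their generation times are governed by the sizes of finite intersections of languages, which can be arbitrarily large. For two context-free languages, the necessary time is not bounded by any computable function of the grammars [Arenas et al., 2025]. Standard learnability does not help either: there is a collection of VC dimension 1 that cannot be generated in the limit.

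These obstacles rely on the adversary controlling the exact moment at which each string appears. We keep the adversary but weaken this control, in the spirit of smoothed analysis. The adversary still chooses the language and the enumeration. The enumeration then passes through a *shuffle buffer*, as training data often does. At time $t$ the buffer holds $B_t$ strings, and a uniformly random one is released to the algorithm, which never sees the others. The case $B_t=1$ is the original model. In general, the first $t$ inputs and the adversary's first $t$ strings differ by fewer than $B_t$ substitutions.

Our first result is that generation times then become small for all languages simultaneously, however the languages intersect.

**Theorem 1 (Optimal Non-uniform Generation Times).** *Let $B_t=t$. There is a randomized algorithm, using only membership queries to $\mathcal C=(L_1,L_2,\ldots)$, with the following guarantee. For every $i$, every $\delta\in(0,1)$ and every enumeration of $L_i$, with probability at least $1-\delta$, all its outputs from time $O(\log(i+1)/\delta)$ on are unseen strings of $L_i$. The constant is absolute.*

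*Conversely, for $\delta\le1/8$ and all sufficiently large $i\ge\delta^{-8}$, there is a collection on which every algorithm needs time $\Omega(\log(i)/\delta)$ for one of $L_1,\ldots,L_i$.*

Theorem 1 bounds the time of the *last* mistake over an infinite run. It gives a single probabilistic Turing machine that generates from every infinite context-free language after a number of examples linear in the size of its grammar. If the algorithm has unrestricted access to $\mathcal C$, the buffer can stop growing once it holds $O(\log(i+1)/\delta)$ strings. Inserting $n$ invalid strings into the enumeration adds only $O(n/\delta)$ to the time.

We next go beyond countable collections. Call a collection *learnable* if it is a countable union of collections of finite VC dimension. These are exactly the non-uniformly PAC learnable collections [Benedek and Itai, 1994]. They include all countable collections. They also include the languages accepted by feed-forward ReLU networks of any size, with real weights, on a fixed embedding of the strings.

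**Theorem 2 (Generation from Learnable Collections).** *Let $B_t=\lceil t^\gamma\rceil$ with $0<\gamma\le1$. If $\gamma>1/2$, then every learnable collection can be non-uniformly generated. If $\gamma\le1/2$, then some collection of VC dimension at most 3 cannot be generated in the limit.*

The algorithm behind Theorem 2 also works on i.i.d. examples. If the number of new strings grows like $n^\beta$, as it does under Zipf's law, then for VC dimension $d$ the probability of any mistake after $n$ examples is $O((d+1)\log n/n^\beta)$ (Theorem 8).

Learnability cannot be necessary for plain generation, since adding a common infinite set to every language makes any collection easy. It becomes necessary once the outputs must reflect the data. We use the notion of *representative* generation of Peale et al. [2025], in which each group of a partition must receive roughly its empirical share of the output.

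**Theorem 3 (Representative Generation Is Equivalent to Learning).** *Let $B_t=t$, and let $\mathcal C$ be a Borel, or more generally analytic, collection. Then $\mathcal C$ can be generated in the limit with $\alpha$-representation for every partition and every $\alpha>0$ if and only if $\mathcal C$ is learnable.*

Our algorithms share one idea. The strings still in the buffer are unseen, and a language that omits many of them has probably been contradicted by the input already. So there *exists* a large set of unseen strings that is almost contained in every plausible language. The algorithm does not know the buffer, but any set with this property will do. It draws a random string from such a set and keeps it for many steps.

Our bounds concern the number of examples, and we make no claim about running time.

## 2 Preliminaries

The universe $U=\{u_1,u_2,\ldots\}$ is countable, and a language is an infinite subset of $U$. An *enumeration* of $L$ is a sequence $y_1,y_2,\ldots$ that lists each string of $L$ exactly once. An enumeration *at noise level $n$* may also list up to $n$ strings outside $L$, each once [Raman and Raman, 2025]. Noise appears only in Section 3.

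**Definition 1 (Shuffled Enumeration).** A *schedule* is a sequence with $B_1=1$ and $B_{t+1}\in\{B_t,B_t+1\}$. The buffer starts empty. At step $t$, it is filled up to size $B_t$ with the next strings of the enumeration. A uniformly random string $x_t$ is then removed from the buffer and presented to the algorithm.

We write $S_t=\{x_1,\ldots,x_t\}$. Note that $B_t\le t$, and that the strings that have entered the buffer by step $t$ are $y_1,\ldots,y_{t+B_t-1}$.

The algorithm knows the collection and the schedule, and may be randomized. After seeing $x_t$, it outputs $z_t$. This is a *mistake* if $z_t\notin L\setminus S_t$. The language and the enumeration are fixed in advance, and the algorithm gets no feedback. Probabilities are over the shuffle and the algorithm's coins.

**Definition 2 (Generation Time).** The generation time $t_\delta(L)$ of an algorithm is the least $T$ such that, for every enumeration of $L$, the probability of a mistake at some step $t\ge T$ is at most $\delta$. The algorithm *non-uniformly generates* from $\mathcal C$ if $t_\delta(L)<\infty$ for all $L\in\mathcal C$ and $\delta>0$. It *generates in the limit* if, for every $L\in\mathcal C$ and every enumeration of $L$, it almost surely makes finitely many mistakes.

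Non-uniform generation implies generation in the limit. We will use the Sauer–Shelah lemma [Sauer, 1972]: a collection of VC dimension at most $d$ has at most $(m+1)^d$ distinct intersections with a set of size $m$. We also record the basic property of the buffer.

**Observation 1 (Large sets rarely survive).** *Condition on the history up to the moment the buffer is filled at step $s$, and let $A$ be a subset of the buffer. The probability that no string of $A$ is presented in steps $s,\ldots,s+h-1$ is*
$$\prod_{t=s}^{s+h-1}\Big(1-\frac{|A|}{B_t}\Big)\le\exp\Big(-\frac{h|A|}{B_{s+h-1}}\Big).$$

### 2.1 Prior Guarantees

**Guarantee of Charikar and Pabbaraju [2026].** They assign to each $L_i$ a number $m^\star(L_i)$, which is zero or the size of a finite intersection of languages. They attain the times $m^\star(L_i)+1$ on any finite prefix of the collection, and show that improving one of these times worsens another. These times admit no bound in terms of $i$ alone.

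**Guarantee of Kleinberg et al. [2026].** They bound the *number* of mistakes on $L_i$ by $O(\log i)$, using a weighting scheme of Joshi et al. [2025] that raises the weight of a language whenever the output misses it. The mistakes may occur arbitrarily late. Procedure 1 below builds on this scheme.

**Guarantee of Wu et al. [2025].** For VC dimension $d$, they use $O((d\log(1/\varepsilon)+\log(1/\delta))/\varepsilon)$ i.i.d. examples to find a distribution with invalid mass at most $\varepsilon$ and at least as much unseen mass as the data distribution. They take the most informative distribution that is almost valid for every consistent language, and the safe sets of Section 4 adapt this idea. Their bound concerns a single draw. The resulting error rates are not summable over time, so it does not give generation in the limit.

### 2.2 Other Related Work

Kalavasis et al. [2025] obtain exponential error rates for countable collections from i.i.d. examples, with constants that depend on the distribution and the collection. Panigrahi et al. [2026] study helpful and fixed orders of presentation. In the adversarial model, X. Li et al. [2026] characterize generation in the limit, Li et al. [2025] show that uniform generation and PAC learning are incomparable, and J. Li et al. [2026] bound the number of mistakes in terms of the Littlestone dimension. Theorem 2 has a parallel in online classification, where smoothing the adversary makes finite VC dimension sufficient [Haghtalab et al., 2021].

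## 3 Optimal Non-uniform Generation

We start with two standard examples that show what shuffling changes.

**Example 1.** Suppose $|L_1\cap L_2|=M<\infty$ and the adversary lists the intersection first. Without shuffling, every output at time $M$ is a mistake for one of the two languages. With a buffer of size $B$ around time $M$, the first $M$ inputs form the intersection with probability only $B!/B^B$.

**Example 2.** For $\omega\in\{0,1\}^{\mathbb N}$, let $L_\omega$ be the set of finite prefixes of $\omega$. This collection has VC dimension 1. If $\omega$ is uniformly random and its prefixes arrive in order, then every output is a mistake with probability at least $1/2$. After shuffling, the longest input usually has an unseen prefix, which is certainly valid.

In general, no single unseen string is certainly valid. We instead look for a set of unseen strings of which few are invalid.

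### 3.1 Generating from a Menu

To *serve a menu* $W\subseteq U$ during an interval of steps, we order the finite set $W$ uniformly at random, and at each step output its first unseen string. The menu and the interval will always be functions of the inputs, so the ordering is independent of the inputs.

**Claim 1 (Menus are rarely wrong).** *Condition on all the inputs. If at least $m\ge1$ strings of $W$ are still unseen at the end of the interval, then the probability of a mistake in the interval is at most $|W\setminus L|/m$.*

*Proof.* Let $R\subseteq W$ be the strings that stay unseen. A string $x\in W$ is output only if it comes first in $R\cup\{x\}$, which has probability at most $1/m$. Sum over $x\in W\setminus L$. ∎

### 3.2 Non-uniform Generation Algorithm

Fix weights $w_i>0$ with $\sum_iw_i\le1$. We assume that the schedule reaches 4, since our bounds are otherwise trivial. Let $s_1$ be the first step with $B_{s_1}=4$, and define
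$$b_k=B_{s_k},\qquad h_k=\lfloor b_k/4\rfloor,\qquad m_k=\lceil b_k/2\rceil,\qquad s_{k+1}=s_k+h_k.$$
*Epoch* $k$ consists of the $h_k$ steps starting at $s_k$. Since $b_k\le7h_k$, we have
$$b_{k+1}\le b_k+h_k\le\min\{5b_k/4,\ 8h_k\}.\tag{1}$$

> **Procedure 1: Choosing the Menus**
>
> 1. Set $v_i=w_i$ for every $i$.
> 2. For $k=1,2,\ldots$
>
>    (a) Whenever an input in epoch $k$ lies outside $L_i$, halve $v_i$.
>
>    (b) At the end of the epoch, choose a set $W_k$ of $m_k$ unseen strings whose cost $\sum_iv_i(17/16)^{|W_k\setminus L_i|}$ is at most $\exp(2^{-k})$ times the infimum over all such sets.
>
>    (c) Multiply each $v_i$ by $(17/16)^{|W_k\setminus L_i|}$.

**Algorithm.** Serve the menu $W_k$ during epoch $k+1$. Before epoch 2, output arbitrary strings.

The key fact is that all the menus *together* contain few invalid strings, however large they are.

**Claim 2 (Few invalid strings in total).** *For every enumeration of $L_i$ at noise level $n$,*
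$$\mathbb E\sum_{k\ge1}|W_k\setminus L_i|\le17\big(\ln(1/w_i)+n+1\big).$$

*Proof.* Let $\Phi_k$ be the total weight after iteration $k$. Thus $\Phi_0\le1$, and $\Phi_k$ is the cost of $W_k$. Condition on the history up to the moment the buffer is filled at step $s_k$. Let $P$ be the buffer and $v_j$ the weights at that moment. Let $R\subseteq P$ be the strings not presented during epoch $k$, and put
$$\Psi_k=\sum_jv_j\,2^{-|(P\setminus R)\setminus L_j|}\,(17/16)^{|R\setminus L_j|}.$$
We have $|R|\ge b_k-h_k\ge m_k$. Every $m_k$-subset of $R$ is a candidate in step (b), and its cost is at most $\Psi_k$. Hence
$$\Phi_k\le\exp(2^{-k})\,\Psi_k.\tag{2}$$

By Observation 1 and (1), $\Pr[A\subseteq R]\le e^{-|A|/8}\le(8/9)^{|A|}$ for every $A\subseteq P$. The coefficient of $v_j$ in $\Psi_k$ equals
$$\prod_{x\in P\setminus L_j}\Big(\frac12+\frac9{16}\mathbf 1[x\in R]\Big).$$
Expanding the product and bounding each term shows that its expectation is at most $(\frac12+\frac9{16}\cdot\frac89)^{|P\setminus L_j|}=1$. So the conditional expectation of $\Psi_k$ is at most $\Phi_{k-1}$. By (2) and Jensen's inequality, $\mathbb E\ln\Phi_k\le\mathbb E\ln\Phi_{k-1}+2^{-k}$. Therefore $\mathbb E\ln\Phi_k\le1$ for all $k$.

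The weight of $L_i$ is halved at most $n$ times, so
$$\Phi_k\ge w_i\,2^{-n}\,(17/16)^{\sum_{l\le k}|W_l\setminus L_i|}.$$
Take logarithms and expectations, use $\ln(17/16)\ge1/17$, and let $k\to\infty$. ∎

**Theorem 4 (Non-uniform Generation Times).** *For every schedule, every enumeration of $L_i$ at noise level $n$, and every $T$,*
$$\Pr[\text{a mistake at some step }t\ge T]\le\frac{150\,(\ln(1/w_i)+n+1)}{B_T}.$$

*Proof.* We may assume $B_T>150$. Then $T$ lies in epoch $k_0+1$ for some $k_0\ge1$. Let $k\ge k_0$. By (1), $B_T\le b_{k+2}\le25b_k/16$, and epoch $k+1$ presents at most $5b_k/16$ strings. So at least $3b_k/16\ge3B_T/25$ strings of $W_k$ stay unseen throughout that epoch. By Claim 1, the probability in question is at most
$$\frac{25}{3B_T}\,\mathbb E\sum_k|W_k\setminus L_i|.$$
Claim 2 completes the proof. ∎

With $w_i=1/(i(i+1))$ and $B_t=t$, the generation time is $T=O((\log(i+1)+n)/\delta)$. The same holds for $B_t=\min\{t,B\}$ whenever $B\ge T$. The algorithm knows neither $n$ nor $\delta$.

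**Remark 1.** Epoch $k+1$ has at most $5b_k/16$ steps, so the expected number of mistakes after step $s_1$ is at most $\frac53\,\mathbb E\sum_k|W_k\setminus L_i|=O(\log(i+1)+n)$. Thus few mistakes and fast convergence are compatible under shuffling. Without it, Kleinberg et al. [2026] prove a trade-off between them.

**Remark 2.** Our algorithm may repeat an unseen output, as the standard definition allows. It can also output the first $p$ unseen strings of the menu at every step. The proof of Claim 1 shows that this multiplies the failure bound by $p$. We do not claim these bounds for the variant of the model that forbids repeated outputs.

### 3.3 Membership Queries Suffice

Step (b) searches an infinite set. Without shuffling, no deterministic algorithm that uses only membership queries can non-uniformly generate from all collections of two languages [Charikar and Pabbaraju, 2025]. With shuffling, the inputs tell us how far to search.

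Take $w_i=1/(i(i+1))$. In step (b), let $p$ be the largest index such that $u_p$ has been presented. Restrict both the choice and the infimum to subsets of $\{u_1,\ldots,u_{p+m_k}\}$.

**Theorem 5 (Generation with Membership Queries).** *The modified algorithm is computable with finitely many membership queries per step. It satisfies Theorem 4 with $n$ replaced by $n+\sum_te^{-B_t/64}$. For $B_t=t$, this sum is at most 64.*

*Proof.* There are finitely many candidates, and at least one. In the cost of a candidate at time $t$, the first term is at least $2^{-t-1}$, and the terms with $i>N$ sum to at most $(17/16)^{m_1+\cdots+m_k}/(N+1)$. So finitely many queries determine every cost to any desired relative accuracy.

We now revisit Claim 2. Let $F_k$ be the event that none of the $h_k$ strings of $P$ with the largest indices is presented in epoch $k$. Its probability is at most $e^{-h_k/8}$. Outside $F_k$, at least $b_k-2h_k+1\ge m_k$ strings of $R$ have index at most $p$, so (2) still holds. On $F_k$, every candidate has cost at most $(17/16)^{m_k}\Psi_k$. The bound on $\mathbb E\ln\Phi_k-\mathbb E\ln\Phi_{k-1}$ therefore grows by at most
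$$\frac{m_k}{16}\,e^{-h_k/8}\le h_k\,e^{-h_k/8}\le\sum_{t\text{ in epoch }k}e^{-B_t/64},$$
where the last step uses (1). The rest of the argument is unchanged. ∎

The proofs never use that the languages other than the target are infinite. We may therefore list all context-free grammars over a fixed alphabet in order of their binary encodings. Membership is decidable, and a grammar of $s$ bits has index at most $2^{s+1}$.

**Corollary 1 (Context-free Languages).** *For $B_t=t$, one probabilistic Turing machine achieves $t_\delta(L)=O(s/\delta)$ for every infinite context-free language $L$ with a grammar of $s$ bits.*

### 3.4 Impossibility of Faster Generation

The following lower bound completes the proof of Theorem 1.

**Theorem 6 (Lower Bound).** *There is a constant $N_0$ such that the following holds for $\delta\le1/8$ and $N\ge\max\{N_0,\delta^{-8}\}$. There are $N$ languages such that, for every schedule and every algorithm, one of them has $t_\delta(L)>\ln N/(64\delta)$.*

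*Proof.* Let $q=\lfloor1/(4\delta)\rfloor$ and $T=\lfloor(q/8)\ln N\rfloor$. Then $q\ge2$ and $1/(8\delta)\le q\le N^{1/8}$. Take a set $\Omega$ of $2qT$ strings, and let $H_1,\ldots,H_N$ be independent uniformly random subsets of $\Omega$ of size $2T$. For $S\subseteq\Omega$ of size $T$ and $x\in\Omega\setminus S$, define
$$J(S)=\{j:H_j\cap S=\emptyset\},\qquad J(S,x)=\{j\in J(S):x\in H_j\}.$$
Each $j$ lies in $J(S)$ with the same probability
$$\rho\ge\Big(1-\frac2{2q-1}\Big)^T\ge e^{-4T/q}\ge N^{-1/2},$$
and it lies in $J(S,x)$ with probability at least $\rho/q$. By Chernoff bounds, the inequalities
$$|J(S)|\le\frac{3N\rho}2,\qquad|J(S,x)|\ge\frac{N\rho}{2q}\tag{3}$$
fail for a given pair $(S,x)$ with probability at most $2\exp(-N^{3/8}/8)$. There are at most $(2qT)^{T+1}=\exp(O(N^{1/8}\ln^2N))$ pairs. So for large $N$ we can fix the sets $H_j$ such that (3) holds for every pair.

Let $L_j=(\Omega\setminus H_j)\cup Z_j$, where the $Z_j$ are infinite and disjoint from each other and from $\Omega$. Choose $j$ uniformly, and begin the enumeration with $\Omega\setminus H_j$ in uniformly random order. Since $T+B_T-1<2T\le|\Omega\setminus H_j|$, the first $T$ inputs form a uniformly random tuple of distinct strings of $\Omega\setminus H_j$. Given these inputs, $j$ is uniform on $J(S_T)$.

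By (3), an output in $\Omega\setminus S_T$ is invalid with probability at least $1/(3q)>\delta$. An output outside $\Omega$ lies in at most one language, and $|J(S_T)|\ge2$, so it is invalid with probability at least $1/2$. An output in $S_T$ is always a mistake. Hence some fixed language and enumeration cause a mistake at step $T$ with probability greater than $\delta$. For this language, $t_\delta(L)\ge T+1>\ln N/(64\delta)$. ∎

**Remark 3.** The trade-off between languages that remains after shuffling has the form of Kraft's inequality. Let $B_t=t$ and $\delta\le1/8$. Times $t_1,t_2,\ldots$ can be achieved on every countable collection if $\sum_ie^{1-\delta t_i/150}\le1$. They can be so achieved only if, for every $t$, at most $\max\{N_0,\delta^{-8},e^{64\delta t}\}$ of them are at most $t$.

## 4 Non-uniform Generation from Learnable Collections

Let $\mathcal C=\bigcup_{i\ge1}\mathcal C_i$, where $\mathcal C_i$ has VC dimension at most $d_i<\infty$. There may now be too many languages to give each a positive weight, so we control each menu separately. Put
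$$r_i(t)=20\big((d_i+3)\ln(t+1)+\ln i\big).$$

**Definition 3 (Safe Set).** A finite set $W\subseteq U\setminus S_t$ is *safe at time $t$* if $|W\setminus L|\le r_i(t)$ for every $i$ and every $L\in\mathcal C_i$ that contains $S_t$.

Every unseen singleton is safe, and subsets of safe sets are safe.

**Algorithm.** The algorithm runs in consecutive phases, starting at step 1. When a phase starts at step $t$, it reads $x_t$ and chooses a largest safe set $W$ among those of size at most $t$. It then serves $W$ for $\lceil|W|/2\rceil$ steps, including step $t$.

This algorithm does not use the schedule. Fewer than $|W|/2$ strings of $W$ are presented during the phase. So by Claim 1, if the target lies in $\mathcal C_i$, then given the inputs,
$$\Pr[\text{a mistake in the phase}]\le\frac{2r_i(t)}{|W|}.\tag{4}$$

### 4.1 Shuffled Enumerations

**Claim 3 (Large safe sets exist).** *With probability at least $1-2(t+1)^{-3}$, some set of size between $B_t/3$ and $t$ is safe at time $t$.*

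*Proof.* If $B_t\le3$, take a singleton. Otherwise let $h=\lfloor B_t/3\rfloor\ge B_t/6$, and let $P$ be the filled buffer at step $t-h+1$. Then $B_t-h\le|P|\le t$, so $R=P\setminus S_t$ has size at least $B_t-2h\ge B_t/3$.

Suppose $R$ is not safe. Then for some $i$ and $L\in\mathcal C_i$, the set $P\setminus L$ has more than $r_i(t)$ strings, and none of them has been presented. Given $P$, there are at most $(t+1)^{d_i}$ sets of the form $P\setminus L$ with $L\in\mathcal C_i$. By Observation 1, the probability of this event is at most
$$\sum_i(t+1)^{d_i}e^{-r_i(t)/6}\le\sum_i(t+1)^{-3}i^{-2}\le2(t+1)^{-3}.\qquad∎$$

**Theorem 7 (Generation Times for Learnable Collections).** *For every schedule, every enumeration of a language in $\mathcal C_i$, and every $T$,*
$$\Pr[\text{a mistake at some step }t\ge T]\le150\sum_{t\ge T/2}\frac{r_i(t)}{B_t^2}.$$

*Proof.* A phase that starts at $t$ ends before $2t$, so only phases starting at $t\ge T/2$ matter. Suppose the conclusion of Claim 3 holds for all $t\ge T/2$. By (4), a phase starting at $t$ then contains a mistake with probability at most $6r_i(t)/B_t$.

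The phase has at least $\lceil B_t/6\rceil$ steps, and its first $\lceil B_t/6\rceil$ steps $s$ satisfy $B_s\le2B_t$. Hence
$$\frac{6r_i(t)}{B_t}\le144\sum_{s\text{ in the phase}}\frac{r_i(s)}{B_s^2}.$$
Sum over the phases, and add the failure probabilities $2(t+1)^{-3}\le r_i(t)/B_t^2$ from Claim 3. ∎

The series converges for $B_t=\lceil t^\gamma\rceil$ with $\gamma>1/2$, which proves the first half of Theorem 2. For $B_t=t$ and a collection of VC dimension $d\ge1$, we obtain $t_\delta(L)=O((d/\delta)\log(2d/\delta))$ for every $L$.

### 4.2 Independent Examples

Now let the examples be i.i.d. from an unknown distribution with infinite support contained in $L$. We run the same algorithm on the distinct examples in order of first appearance, and leave the output unchanged when an example repeats.

Let $K_n$ be the number of distinct strings among the first $n$ examples. Put $\kappa_n=\mathbb EK_n$ and $V_k=\kappa_{2^{k+1}}-\kappa_{2^k}$. Thus $V_k$ is the expected number of strings gained by doubling a sample of size $2^k$.

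**Theorem 8 (Generation from Independent Examples).** *If $L\in\mathcal C_i$ and $\ell\ge1$, then the probability of any mistake from example $2^\ell$ on is*
$$O\Big(\sum_{k\ge\ell-1}\frac{r_i(\kappa_{2^k})}{V_k}\Big),$$
*with an absolute constant.*

*Proof.* Fix $k$, and write $n=2^k$ and $Y_k=K_{2n}-K_n$. Both $K_n$ and $Y_k$ are sums of pairwise negatively correlated indicators, one for each string. So their variances are at most their means. Also $\kappa_{2n}\le2\kappa_n$, and hence $V_k\le\kappa_n$. By Chebyshev's inequality, except with probability $O(1/V_k)$,
$$K_n\ge\kappa_n/2,\qquad K_{4n}\le8\kappa_n,\qquad Y_k\ge V_k/2.\tag{5}$$

We next use the double-sampling argument. Condition on the multiset of the first $4n$ examples, and let $Z$ be its set of $K=K_{4n}$ distinct strings. Any $a$ given strings of $Z$ are all absent from the first $n$ examples with probability at most $(3/4)^a\le e^{-a/4}$. Take a union bound as in Claim 3. Except with conditional probability $2(K+1)^{-3}$, for every $j$, each language of $\mathcal C_j$ that contains the first $n$ examples omits at most
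$$4\big((d_j+3)\ln(K+1)+2\ln j\big)\tag{6}$$
strings of $Z$. Since (5) implies $K\ge V_k/2$, this adds $O(1/V_k)$ to the failure probability. Assume from now on that (5) and (6) hold for every $k\ge\ell-1$.

By (5), $K\le16K_n$. So $K+1\le(K_n+1)^5$, and (6) is at most $r_j(K_n)$. It follows that whenever the number $t$ of distinct inputs lies in $[K_n,K_{2n}]$, the $K-t$ unseen strings of $Z$ form a safe set. A phase starting at such a time $t$ has
$$|W|\ge\min\{t,K-t\}\ge(K-t)/16.$$
By (4), it contains a mistake with probability at most $32r_i(K_{2n})/(K-t)$. From the start of this phase to the start of the next, $K-t$ is multiplied by at most $31/32$. Moreover, $K-t\ge Y_{k+1}$ throughout this range of $t$. Summing the geometric series, these phases contribute
$$O\big(r_i(K_{2n})/Y_{k+1}\big)=O\big(r_i(\kappa_{2n})/V_{k+1}\big).$$

Summing over $k\ge\ell-1$ covers all phases that start at time $K_{2^{\ell-1}}$ or later. At most one earlier phase is still running at time $K_{2^\ell}$. Its length forces $|W|\ge Y_{\ell-1}$, so by (4) and (5) it contributes $O(r_i(\kappa_{2^{\ell-1}})/V_{\ell-1})$. ∎

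**Remark 4.** Suppose the $j$-th most likely string has probability $\Theta(j^{-1/\beta})$, where $0<\beta<1$. Then $\Omega(n^\beta)$ strings have probability $\Theta(1/n)$, so $V_k=\Omega(2^{\beta k})$. The probability of any mistake after $n\ge2$ examples is therefore
$$O\Big(\frac{(d_i+1)\ln n+\ln i}{n^\beta}\Big).$$
The constant depends only on $\beta$ and the constants in the power law. Much lighter tails suffice for generation in the limit: since $\kappa_{2^k}\le2^k$, it is enough that $V_k=\Omega(k^{2+\eta})$ for some $\eta>0$.

### 4.3 Impossibility with Smaller Buffers

By Remark 1, a buffer of size 4 suffices for our first algorithm to generate in the limit from a countable collection. Uncountable collections of finite VC dimension can need much more.

**Proposition 1 (Square-root Buffers Do Not Suffice).** *There is a collection of VC dimension at most 3 with the following property. For every schedule with $B_t\le\lceil\sqrt t\rceil$ and every algorithm, some language and enumeration cause infinitely many mistakes with probability 1.*

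This is the second half of Theorem 2, and we prove it in Appendix A. By Theorem 7, any schedule with $B_t=\Omega(\sqrt t\log^{1+\eta}t)$ suffices. We leave the remaining logarithmic gap open.

## 5 Representative Non-uniform Generation

Fix a partition of $U$ into finitely or countably many groups. Following Peale et al. [2025], the algorithm now outputs a distribution $G_t$ at each step, and it makes a mistake if $G_t(L\setminus S_t)<1$. Let $\mathrm{emp}_t$ be the uniform distribution on $S_t$.

**Definition 4 ($\alpha$-representation).** A distribution $G$ is *$\alpha$-representative at step $t$* if $|G(A)-\mathrm{emp}_t(A)|\le\alpha$ for every group $A$. An algorithm generates *with $\alpha$-representation* if it meets Definition 2 and $G_t$ is $\alpha$-representative at every step.

Without shuffling, this can be impossible even for a single language when the partition is infinite [Peale et al., 2025]. We show that for $B_t=t$ it is possible for every learnable collection. The algorithm uses weighted menus. Keep the notation of Section 4, assume $0<\alpha\le1$, and put $\varepsilon=\alpha/20$.

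**Definition 5 (Balanced Weighting).** A finitely supported nonnegative measure $Q$ on $U\setminus S_t$ is *balanced at time $t$* if:

1. $Q(x)\le1/(\varepsilon t)$ for every string $x$;
2. $|Q(A)-\mathrm{emp}_t(A)|\le5\varepsilon$ for every group $A$, and also for $A=U$;
3. $Q(U\setminus L)\le r_i(t)/(\varepsilon^2t)$ for every $i$ and every $L\in\mathcal C_i$ that contains $S_t$.

**Algorithm.** Restart at the steps $t_1=1$ and $t_{k+1}=t_k+\lceil\varepsilon^2t_k\rceil$. At a restart step $t$, choose a balanced $Q$ if one exists, and draw $\lceil\sqrt t\rceil$ independent strings from $Q/Q(U)$. At each step $s$ until the next restart, form the empirical distribution of those draws that are still unseen. Output it if it is defined and $\alpha$-representative. Otherwise output $\mathrm{emp}_s$.

For the converse, we view languages as points of $\{0,1\}^U$ with the product topology. A collection is *analytic* if it is a continuous image of a complete separable metric space. Every Borel collection is analytic.

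**Theorem 9 (Characterization of Representative Generation).**

*(a) Let $B_t=t$ and let $\mathcal C$ be learnable. For every partition and every $\alpha>0$, the algorithm above non-uniformly generates from $\mathcal C$ with $\alpha$-representation.*

*(b) Let $\mathcal C$ be analytic and not learnable. There is a partition for which, under every schedule, no algorithm generates from $\mathcal C$ in the limit with $\frac12$-representation.*

This implies Theorem 3. The proof is in Appendix B.

## References

M. Arenas, P. Barceló, L. Cofré, and A. Kozachinskiy. Language generation: Complexity barriers and implications for learning. arXiv:2511.05759, 2025.

G. Benedek and A. Itai. Nonuniform learnability. *Journal of Computer and System Sciences*, 1994.

M. Charikar and C. Pabbaraju. Exploring facets of language generation in the limit. *COLT*, 2025.

M. Charikar and C. Pabbaraju. Pareto-optimal non-uniform language generation. *ALT*, 2026. arXiv:2510.02795.

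E. M. Gold. Language identification in the limit. *Information and Control*, 1967.

N. Haghtalab, T. Roughgarden, and A. Shetty. Smoothed analysis with adaptive adversaries. *FOCS*, 2021.

N. Joshi et al. Learning to answer from correct demonstrations. arXiv preprint, 2025.

A. Kalavasis, A. Mehrotra, and G. Velegkas. On the limits of language generation: Trade-offs between hallucination and mode collapse. *STOC*, 2025.

J. Kleinberg and S. Mullainathan. Language generation in the limit. *NeurIPS*, 2024.

J. Kleinberg, C. Peale, and O. Reingold. Mistake-bounded language generation. arXiv:2605.10809, 2026.

J. Li, V. Raman, and A. Tewari. Generation through the lens of learning theory. *COLT*, 2025. arXiv:2410.13714.

J. Li, V. Raman, and A. Tewari. No-regret language generation. arXiv:2610.23641, 2026.

X. Li, A. Han, J. Jiang, and J. Gao. Characterizing language generation in the limit: Finite witnesses and a separation-width hierarchy. arXiv:2609.10525, 2026.

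D. Panigrahi, F. Wei, and I. Zhang. Language generation beyond adversarial examples. arXiv:2612.00881, 2026.

C. Peale, V. Raman, and O. Reingold. Representative language generation. *ICML*, 2025. arXiv:2505.21819.

A. Raman and V. Raman. Generation from noisy examples. *ICML*, 2025.

N. Sauer. On the density of families of sets. *Journal of Combinatorial Theory, Series A*, 1972.

C. Wu, A. Grama, and W. Szpankowski. No free lunch: Fundamental limits of learning non-hallucinating generative models. *ICLR*, 2025. arXiv:2410.19217.

## A Impossibility of Generation with Square-root Buffers

We prove Proposition 1. Each language has one exceptional position in every block, and its strings disclose that position only two blocks later. An algorithm must try many strings in each block, and it occasionally picks the exceptional position.

**The collection.** Let $c_k=32\lceil\ln(k+2)\rceil$ and $b_k=kc_k$. (These $b_k$ are unrelated to those of Section 3.) Divide the positions $1,2,\ldots$ into consecutive *blocks*, where block $k$ consists of $c_k$ consecutive *chunks* of $b_k$ positions each.

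A language is specified by a *secret* bit for every chunk and a *marked* position $\mu_k$ in every block $k$. For each position $j$, lying in block $k$ say, it contains the string
$$y_j=\big(j,\ \mathbf 1[j=\mu_k],\ \text{the secrets of all chunks up to and including that of }j,\ (\mu_1,\ldots,\mu_{k-2})\big).$$
The universe is the set of all tuples that arise in this way.

**Claim 4 (Bounded VC dimension).** *This collection has VC dimension at most 3.*

*Proof.* Take a finite shattered set. Let $x$ be a member with the largest position, which lies in block $k$. The languages containing $x$ shatter the other members. These languages agree on all strings up to the position of $x$, except for the second coordinate in blocks $k-1$ and $k$. So the other members lie in these two blocks, and their membership depends only on the marks.

No two of the other members lie in the same block. At equal positions, they could not both belong to a language. At different positions, one of the four membership patterns would need two marks in the block. ∎

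*Proof of Proposition 1.* Choose all secrets and marks independently and uniformly, and enumerate $y_1,y_2,\ldots$ in order. We regard the shuffle as acting on positions, so that it is independent of these choices. The last position to have entered the buffer by step $t$ is $F(t)=t+B_t-1$, which grows by 1 or 2 at each step. Let $t_k$ be the first step at which $F(t)$ lies in block $k$.

Let $\mathcal F_k$ be the $\sigma$-field generated by the algorithm's coins, the shuffle before step $t_k$, and the secrets and marks of the blocks before $k$. Let $A_k$ be the event that some output at a step in $[t_k,t_{k+1})$ is a mistake for every choice of secrets and marks after block $k$. Then $A_k\in\mathcal F_{k+1}$. We show that for all large $k$,
$$\Pr[A_k\mid\mathcal F_k]\ge\frac1{64b_k}.\tag{7}$$
Lévy's extension of the Borel–Cantelli lemma states that, almost surely, infinitely many $A_k$ occur whenever $\sum_k\Pr[A_k\mid\mathcal F_k]=\infty$. Since $\sum_k1/b_k=\infty$, (7) gives infinitely many mistakes almost surely. By Fubini's theorem, the same then holds for some fixed language.

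To prove (7), condition on $\mathcal F_k$ and write $b=b_k$ and $c=c_k$. Block $k$ ends at position $\sum_{l\le k}lc_l^2\le b^2$. Since $t\le F(t)$, we have $B_t\le b$ for all $t<t_{k+1}$. Define the *checkpoints*
$$\tau_a=t_k+bc/8+2ab,\qquad a=0,1,\ldots,c/16.$$
Call a chunk *touched* once one of its positions has entered the buffer. The last checkpoint is $t_k+bc/4$, and by then at most $bc/2+2$ positions of block $k$ have entered. So the last quarter of the block is untouched at every checkpoint.

Let $E$ be the event that all positions of earlier blocks have been presented by step $\tau_0$. At most $b$ of them remain at step $t_k$. By Observation 1, $\Pr[E]\ge1-be^{-c/8}\ge3/4$ for large $k$.

Consider the *unmarked run*, in which no position of block $k$ is marked and everything else is unchanged. Up to the last checkpoint, this run is independent of $\mu_k$, and it agrees with the real run until position $\mu_k$ is presented. Let $D_a$ be the event that its output at $\tau_a$ is the unmarked version of $y_j$, for some position $j$ that lies in a touched chunk of block $k$ and has not yet been presented.

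**Case 1: $\Pr[D_a]<1/2$ for some $a<c/16$.** Then $\Pr[E\setminus D_a]\ge1/4$. Independently, $\mu_k$ lies in the last quarter of the block with probability $1/4$. Suppose both events occur. The two runs then have the same output $z$ at $\tau_a$.

If the position of $z$ lies in a touched chunk, then $z$ is a mistake whatever the later blocks are. Indeed, a valid unseen string in a touched chunk would lie in block $k$ by $E$ and would be unmarked, so $D_a$ would hold.

Otherwise, $z$ specifies the secret of the first untouched chunk. This chunk lies in block $k$, and its secret is independent of $z$ and of the events above. So $z$ specifies it wrongly with probability $1/2$. Altogether, $\Pr[A_k]\ge1/32$.

**Case 2: $\Pr[D_a]\ge1/2$ for every $a<c/16$.** On $D_a$, the position $j$ of the output lies in a touched chunk, so it has entered the buffer by step $\tau_a+b$. By Observation 1, it is presented in $(\tau_a,\tau_{a+1}]$ with conditional probability at least $1-1/e\ge1/2$.

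Let $Y$ be the set of positions $j$ in block $k$ such that the unmarked run outputs the unmarked version of $y_j$ at a checkpoint before $j$ is presented. Positions presented in different intervals are distinct, so $\mathbb E|Y|\ge(c/16)\cdot\frac14=c/64$. If $\mu_k\in Y$, then the real run outputs the unmarked version of $y_{\mu_k}$, which is invalid. Since $\mu_k$ is uniform on $bc$ positions and independent of $Y$, we get $\Pr[A_k]\ge1/(64b)$.

This proves (7) in both cases. ∎

## B Representative Non-uniform Generation

We first show that the strings left in the buffer, suitably weighted, have nearly the same group frequencies as the input.

**Claim 5 (Balanced weightings exist).** *Let $B_t=t$. For every enumeration and every $t\ge2/\varepsilon$, a balanced weighting exists at time $t$ with probability $1-O(1/(\varepsilon^3t))$.*

*Proof.* For $j\le2t-1$, let $\xi_j=\mathbf 1[y_j\notin S_t]$. The string $y_j$ enters the buffer at step $\lfloor j/2\rfloor+1$, so
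$$\sigma_j:=\mathbb E\,\xi_j=\prod_{s=\lfloor j/2\rfloor+1}^t\Big(1-\frac1s\Big)=\frac{\lfloor j/2\rfloor}t.$$
If $a$ given strings are in the buffer at step $s$, they all stay with probability $1-a/s\le(1-1/s)^a$. Hence, for every set $I$ of indices,
$$\Pr[\xi_j=1\text{ for all }j\in I]\le\prod_{j\in I}\sigma_j.\tag{8}$$

Let $J=\{j\le2t-1:\varepsilon\le\sigma_j\le1-\varepsilon\}$. At most $4\varepsilon t+1$ indices $j\le2t-1$ lie outside $J$. Define
$$Q(y_j)=\frac{\xi_j(1-\sigma_j)}{\sigma_jt}\qquad\text{for }j\in J,$$
and let $Q$ vanish elsewhere. Condition 1 is immediate.

For $j\in J$ we have $Q(y_j)-\mathrm{emp}_t(y_j)=(\xi_j/\sigma_j-1)/t$. These variables have mean zero and variance at most $1/(\varepsilon t^2)$, and they are pairwise negatively correlated by (8). The variances of their sums over the groups therefore add up to at most $2/(\varepsilon t)$. The same bound holds for the variance of their total. By Chebyshev's inequality, all these sums are at most $\varepsilon/2$ in absolute value, except with probability $16/(\varepsilon^3t)$. The indices outside $J$ contribute at most $4\varepsilon+1/t$. This gives Condition 2.

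If $L\in\mathcal C_i$ contains $S_t$, then no string of $\{y_j:j\in J\}\setminus L$ has been seen. There are at most $(2t)^{d_i}$ sets of this form. By (8), such a set with more than $r_i(t)/\varepsilon$ strings is entirely unseen with probability at most $e^{-r_i(t)}$. A union bound over these sets and over $i$ gives failure probability at most $2(t+1)^{-3}$. Outside this event, Condition 1 implies Condition 3. ∎

*Proof of Theorem 9(a).* The output is $\alpha$-representative at every step by construction. Let the target be $L\in\mathcal C_i$. Condition on all the inputs, and consider a restart step $t$ at which a balanced $Q$ exists.

Let $Z$ be the set of strings presented after step $t$ and before the next restart. Then $|Z|\le\varepsilon^2t$, so $Q(Z)\le\varepsilon$. The normalized measure $\bar Q=Q/Q(U)$ differs from $Q$ by at most $5\varepsilon$ on every set. Hence $\bar Q(Z)\le6\varepsilon$, and $|\bar Q(A)-\mathrm{emp}_t(A)|\le10\varepsilon$ for every group $A$.

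Let $\hat Q$ be the empirical distribution of the draws. The variance of $\hat Q(A)$ is at most $\bar Q(A)/\sqrt t$. By Chebyshev's inequality summed over the groups, except with probability $2/(\varepsilon^2\sqrt t)$ we have $|\hat Q(A)-\bar Q(A)|\le\varepsilon$ for every group $A$ and for $A=Z$.

Suppose this holds. Then $\hat Q(Z)\le7\varepsilon<1$. At each step $s$ before the next restart, the empirical distribution of the unseen draws is therefore defined, and it is within $7\varepsilon$ of $\hat Q$ on every set. Also, $\mathrm{emp}_s$ is within $\varepsilon$ of $\mathrm{emp}_t$ on every set. The total discrepancy on a group is at most $(7+1+10+1)\varepsilon\le\alpha$, so the algorithm outputs the distribution of the unseen draws.

By Condition 3 and $Q(U)\ge1/2$, some draw lies outside $L$ with probability at most $2\lceil\sqrt t\rceil r_i(t)/(\varepsilon^2t)$. Together with Claim 5, the probability of a mistake between the restarts $t_k$ and $t_{k+1}$ is
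$$O\Big(\frac{r_i(t_k)}{\varepsilon^3\sqrt{t_k}}\Big).$$
The $t_k$ grow geometrically, so these bounds are summable. They do not depend on the enumeration, and hence $t_\delta(L)<\infty$ for every $\delta>0$. ∎

*Proof of Theorem 9(b).* Write $\mathcal C=f(X)$, where $X$ is a complete separable metric space and $f$ is continuous. Fix a countable base of $X$, and remove every basic open set whose image is learnable. The removed part has a learnable image, so the remaining closed set $X^\star$ is nonempty.

If a basic open set meets $X^\star$, then its image is not learnable, while the image of its removed part is. So every nonempty relatively open $O\subseteq X^\star$ has a non-learnable image. In particular, $f(O)$ has infinite VC dimension, and it shatters arbitrarily large finite sets that avoid any given finite set.

**The partition.** Let $\tau_\ell=100^\ell$. We build a finitely branching tree level by level. Each node $v$ carries a nonempty relatively open set $O_v\subseteq X^\star$, and the root, at level 1, carries $X^\star$.

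At a node $v$ of level $\ell$, choose a set $W_v$ of $4\tau_\ell$ strings that is shattered by $f(O_v)$. Choose it disjoint from $\{u_1,\ldots,u_\ell\}$ and from all the sets chosen earlier. Give $v$ one child for each $H\subseteq W_v$ of size $2\tau_\ell$. By continuity of $f$, we can give this child a nonempty relatively open set $O$ such that:

- $O$ has diameter at most $2^{-\ell}$, and its closure lies in $O_v$;
- every language in $f(O)$ meets $W_v$ exactly in $H$;
- all languages in $f(O)$ agree on whether they contain $u_\ell$.

The groups are the sets $W_v$, together with the rest of $U$ if it is nonempty.

**The adversary.** Follow a random branch $v_1,v_2,\ldots$ by choosing each half $H_\ell\subseteq W_{v_\ell}$ uniformly. By completeness, the sets $O_{v_\ell}$ have exactly one common point. Its image is a language $L\in\mathcal C$ with $L\cap W_{v_\ell}=H_\ell$ for all $\ell$.

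In stage $\ell$, list $H_\ell$ in uniformly random order. Then list $u_\ell$ if it belongs to $L$ and has not been listed. This lists each string of $L$ exactly once. The strings listed before stage $\ell$ are determined by $v_\ell$, and there are at most $\sum_{l<\ell}(2\tau_l+1)\le\tau_\ell/4$ of them.

Consider step $\tau=\tau_\ell$. Fewer than $2\tau$ strings have entered the buffer, so every input comes from $H_\ell$ or from an earlier stage. Thus $\mathrm{emp}_\tau(W_{v_\ell})\ge3/4$, and $\frac12$-representation forces $G_\tau(W_{v_\ell})>0$. Let $z$ be the first string of $W_{v_\ell}$ in the support of $G_\tau$.

Condition on $v_\ell$, on the algorithm's coins, on the positions chosen by the shuffle, and on the inputs so far. Then $H_\ell$ is uniform among the halves of $W_{v_\ell}$ that contain $S_\tau\cap W_{v_\ell}$. So either $z$ has been seen, or $z\notin L$ with probability at least $1/2$.

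The algorithm therefore makes a mistake at step $\tau_\ell$ with probability at least $1/2$, for every $\ell$. It follows that it makes infinitely many mistakes with probability at least $1/2$. By Fubini's theorem, this also holds for some fixed language and enumeration. ∎
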